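\documentclass[reqno]{amsart}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Introthm}{Theorem}
\renewcommand{\theIntrothm}{\Alph{Introthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\Lef}{Lef}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\Dsg}{\mathcal{D}_{\mathrm{sg}}}
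\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Rib}{\mathsf{R}}
\newcommand{\He}{\mathsf{H}}
\newcommand{\sHom}{\mathcal{H}\!\mathit{om}}
\newcommand{\sExt}{\mathcal{E}\!\mathit{xt}}

\title[Infinitely many orbits of spherical objects]{Infinitely many orbits of spherical objects on a degenerate elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Opper, the spherical objects on a Kodaira cycle form a single orbit under derived auto-equivalences. We show that transitivity fails for degenerations of elliptic curves in general, and that not even finiteness of the number of orbits survives. Over any algebraically closed field we construct a non-reduced, smoothable curve with trivial dualizing sheaf and only constant functions whose simple vector bundles fall into infinitely many orbits. We also give an irreducible limit of nodal cubics, of multiplicity seven, with a simple vector bundle of rank two which is not in the orbit of the structure sheaf. The obstructions come from the singularity category.
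\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent This paper concerns the action of the group $\Aut(\Db(C))$ of derived auto-equivalences on the spherical objects of a curve $C$ of arithmetic genus one. The natural setting is the class of \emph{Calabi--Yau curves}. These are the projective Gorenstein curves, possibly reducible and non-reduced, with $\omega_C\cong\cO_C$ and only constant global functions. Equivalently, $\cO_C$ is spherical in the sense of Seidel and Thomas \cite{ST}. Examples are elliptic curves, plane cubics and the Kodaira cycles $C_n$ of $n$ projective lines. Every simple vector bundle on a Calabi--Yau curve is spherical.\medskip

\noindent Polishchuk \cite{Pol} attached solutions of Yang--Baxter equations to spherical objects on curves of genus one, and raised the question whether these objects form a single orbit. For elliptic curves they do, by Atiyah's classification of vector bundles. Burban and Kreussler \cite{BK} treated the nodal and the cuspidal cubic. Lekili and Polishchuk \cite{LP} showed that all simple vector bundles on $C_n$ lie in one orbit. Opper \cite{Opp} then proved transitivity on all spherical objects of $C_n$, by identifying them with simple loops on a punctured torus.

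These results suggest that transitivity might hold on every Calabi--Yau curve, or at least on those which are limits of elliptic curves. We prove that this is false, already for vector bundles. We are not aware of an earlier counterexample.\medskip

\noindent In all statements the ground field $\Bbbk$ is algebraically closed and of arbitrary characteristic. Our main result shows that the number of orbits can be infinite.

\begin{Introthm}[Theorem \ref{ThmInfinite}]\label{IntroA}
There are a smoothable Calabi--Yau curve $C$ and simple vector bundles $V_1,V_2,\dots$ on $C$ such that $V_n$ has rank $8n-1$ and every vector bundle in the $\Aut(\Db(C))$-orbit of $V_n$ has rank at least $2n+1$. In particular, $\Aut(\Db(C))$ has infinitely many orbits on the spherical objects of $C$.
\end{Introthm}

\noindent The curve in Theorem \ref{IntroA} has seven components. The second result shows that transitivity also fails on irreducible limits of the Kodaira cycle $C_1$.

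\begin{Introthm}[Theorem \ref{ThmIrreducible}]\label{IntroB}
For every odd $m\geq 7$ there is an irreducible Calabi--Yau curve $\Gamma$ of multiplicity $m$, a flat limit of nodal cubics, with the following properties. Every auto-equivalence of $\Db(\Gamma)$ preserves the rank of perfect complexes modulo $m$, up to sign, and $\Gamma$ carries a simple vector bundle of rank two. This bundle is therefore not in the orbit of $\cO_\Gamma$.
\end{Introthm}

\noindent For $m=7$, the curve is the weighted complete intersection
\[
\Gamma=\{x_0^7=0,\ x_0x_3=x_2^2-x_1^5\}\subseteq\bP(1,2,5,9).
\]

\noindent Neither proof requires us to compute the group of auto-equivalences. We only control its action on the singularity category $\Dsg(C)=\Db(C)/\Perf(C)$, which also plays a role in \cite{Opp}. Call a point \emph{primitive} if its completed local ring is $\Bbbk[[x,y]]/(x^m)$ for some $m\geq2$. Call it \emph{aperiodic} if the singularity category of its local ring has no non-zero object $N$ with $N\cong N[2]$.

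\begin{Introthm}[Theorem \ref{ThmLocal}]\label{IntroC}
Let $C$ be a projective Gorenstein curve. Assume that each point is primitive or aperiodic, and that each irreducible component contains an aperiodic point. Then every auto-equivalence of $\Db(C)$ permutes the skyscraper sheaves of primitive points, up to shift and isomorphism in $\Dsg(C)$.
\end{Introthm}

\noindent Theorem \ref{IntroB} follows because all Euler characteristics of perfect complexes on $\Gamma$ are divisible by $m$. A congruence can only separate finitely many orbits. For Theorem \ref{IntroA} we therefore use a $\mathbb{G}_m$-action for which all equivariant Euler characteristics of perfect complexes vanish at $q=-1$. This turns the congruence into an equality of integers. The idea of refining the Euler form by a torus action is familiar from the $q$-intersection numbers of Seidel and Solomon \cite{SS}.

Our curves have no smooth points and are not local complete intersections. We do not know whether either feature can be avoided.

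\subsection*{Organization of the paper}
Section \ref{SecSums} introduces connected sums of Calabi--Yau curves. Theorem \ref{IntroC} is proved in Section \ref{SecSing} and Theorem \ref{IntroB} in Section \ref{SecIrr}. Section \ref{SecTorus} derives a lower bound for ranks along an orbit from a torus action. The bundles to which it is applied are constructed in Section \ref{SecChain}, and Section \ref{SecProof} completes the proof of Theorem \ref{IntroA}.

\section*{Conventions and general notation}

\noindent A \emph{curve} is a projective Cohen--Macaulay $\Bbbk$-scheme of pure dimension one. Points are closed, and $\Bbbk(p)$ is the skyscraper sheaf of $p$. Equivalences are exact and $\Bbbk$-linear. We put $\Hom^\bullet(E,F)=\bigoplus_i\Hom(E,F[i])$, and the statement $\Hom^\bullet(E,F)=\Bbbk$ includes that this space sits in degree zero. An object $E\in\Db(C)$ is perfect if and only if $\Hom^\bullet(E,F)$ is finite-dimensional for all $F$. Hence auto-equivalences preserve $\Perf(C)$ and act on $\Dsg(C)$.

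A curve is \emph{smoothable} if it is the special fibre of a flat projective family over $\Bbbk[[t]]$ with smooth generic fibre. This means that it lies in the closure of the smooth locus in the algebraic stack of curves. Thus a flat limit of smoothable curves is smoothable.

\section{Calabi--Yau curves and their connected sums}\label{SecSums}

\noindent We describe a way to enlarge a Calabi--Yau curve without losing any of its simple vector bundles.

\begin{definition}
A Gorenstein curve $C$ is \textbf{Calabi--Yau} if $\omega_C\cong\cO_C$ and $H^0(\cO_C)=\Bbbk$. A perfect complex $E$ on such a curve is \textbf{spherical} if $\Hom^\bullet(E,E)\cong\Bbbk\oplus\Bbbk[-1]$.
\end{definition}

\noindent By Serre duality, $\chi(\cO_C)=0$ and every simple vector bundle is spherical. The smallest non-reduced example is the \textbf{ribbon}
\[
\Rib=\Spec_{\bP^1}\big(\cO\oplus\cO(-[0]-[\infty])\big),
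\]
where the second summand is an ideal of square zero.

\begin{lem}\label{LemSub}
If $Z$ is a non-empty closed subscheme of a Calabi--Yau curve $C$ and $\chi(\cO_Z)=0$, then $Z=C$.
\end{lem}
\begin{proof}
We have $H^1(\cO_Z)\neq0$. Its dual is $\Hom(\cO_Z,\cO_C)\subseteq H^0(\cO_C)=\Bbbk$, so the ideal of $Z$ annihilates $1$.
\end{proof}

\subsection{Connected sums}
Let $z$ be a singular point of a Calabi--Yau curve $B$, with local ring $(R,\m)$ and total ring of fractions $F$. Put $\widehat R=\{a\in F\mid a\m\subseteq R\}$. As $R$ is Gorenstein, $\widehat R/R$ is one-dimensional and is contained in every non-zero submodule of $F/R$. As $R$ is not regular, $\widehat R\m=\m$, so $\widehat R$ is a ring. It defines a finite morphism $\widehat B\to B$ with $\cO_{\widehat B}=\sHom(\cI_z,\cO_B)$, where $\cI_z$ is the ideal sheaf of $z$. Serre duality and the long exact cohomology sequence give
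\begin{equation}\label{EqHat}
H^\bullet(\cO_{\widehat B})=\Bbbk,\qquad \widehat R/R\xrightarrow{\ \sim\ }H^1(\cO_B).
\end{equation}

We call $z$ \textbf{admissible} if $\widehat R$ is local. The cusp of the cuspidal cubic is admissible. So is every point at which $B$ is non-reduced. Indeed, if $\mathfrak r\neq0$ is the nilradical of $R$, then $F\mathfrak r/\mathfrak r$ is a non-zero submodule of $F/R$. Hence
\begin{equation}\label{EqPhi}
\widehat R=R\oplus\Bbbk\phi\qquad\text{with $\phi$ nilpotent.}
\end{equation}
In this case $\widehat B$ and $B$ have the same reduced scheme.\medskip

\noindent Now let $B_1,\dots,B_N$ be Calabi--Yau curves with admissible points $z_i$, and let $(R_i,\m_i)\subseteq(\widehat R_i,\widehat\m_i)$ be the associated local rings. Glue the curves $\widehat B_i$ transversally at these points. The result is a curve $\widehat C$ whose local ring at the common point $z$ is $\Bbbk\oplus\bigoplus_i\widehat\m_i$. Choose linear forms $\lambda_i$ on $\widehat\m_i$ with kernel $\m_i$. Since $\widehat\m_i^2\subseteq\m_i$, the subspace
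\[
R=\Bbbk\oplus\ker\Big(\sum_i\lambda_i\colon\bigoplus_i\widehat\m_i\to\Bbbk\Big)
\]
is a subring.

\begin{definition}
The \textbf{connected sum} $C=B_1\#\cdots\#B_N$ is the curve obtained from $\widehat C$ by replacing the local ring at $z$ with $R$. We call $z$ the \textbf{junction}.
\end{definition}

\noindent The name is borrowed from a similar operation on Gorenstein local rings \cite{AAM}. The choice of the $\lambda_i$ will not matter for us. A ribbon is always attached at its point $0$.

\begin{prp}\label{PropSum}
The curve $C$ is Calabi--Yau. The morphism $f_i\colon C\to B_i$ which contracts all other summands to $z_i$ satisfies $Rf_{i*}\cO_C=\cO_{B_i}$. In particular, $f_i^*$ sends simple vector bundles to simple vector bundles.
\end{prp}
\begin{proof}
The morphism $f_i$ exists because $R_i=\Bbbk\oplus\m_i\subseteq R$. By \eqref{EqHat}, the ideal sheaf $\widehat\cI_j$ of $z_j$ in $\widehat B_j$ has no cohomology. Hence $Rf_{i*}\cO_{\widehat C}=\cO_{\widehat B_i}$, and the sequence $0\to\cO_C\to\cO_{\widehat C}\to\Bbbk(z)\to0$ gives $Rf_{i*}\cO_C=\cO_{B_i}$. The last assertion follows by the projection formula.

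We also obtain $h^0(\cO_C)=h^1(\cO_C)=1$, so $\omega_C$ has a non-zero section $\eta$. By Grothendieck duality, $Rf_{i*}\omega_C=\omega_{B_i}\cong\cO_{B_i}$. Thus $\eta$ generates $\omega_C$ away from $z$. The map $\eta\colon\cO_C\to\omega_C$ is therefore injective with cokernel of finite length. Both sheaves have Euler characteristic zero, so it is an isomorphism.
\end{proof}

\noindent Since $R$ has colength one in $\cO_{\widehat C,z}$, the latter ring equals $\widehat R$. So the junction is admissible, and connected sums can be formed one summand at a time.

\subsection{Smoothability}
The following argument uses Knudsen's stabilization construction \cite{Knu}.

\begin{prp}\label{PropSmooth}
Let $B$ be a smoothable Calabi--Yau curve which is non-reduced at $z$. Then the connected sum $B\#\Rib$ at $z$ is smoothable.
\end{prp}
\begin{proof}
Let $G$ be the cuspidal cubic. We first show that $B\#G$ is the projectivization $\bP(\cO_{\widehat B})$ of the $\cO_B$-module $\cO_{\widehat B}$. By \eqref{EqPhi}, the two charts of the latter over $\Spec R$ have coordinate rings
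\[
R[s]/(as-a\phi\mid a\in\m)\qquad\text{and}\qquad R[s']/(a-s'a\phi\mid a\in\m).
\]
The second ring is $\Bbbk[s']$ because $\phi$ is nilpotent. The first is spanned by $R\oplus s\Bbbk[s]$. The assignment $s\mapsto(\phi,s)$ maps it isomorphically onto the subring of $\widehat R\times_\Bbbk\Bbbk[s]$ on which the coefficients of $\phi$ and of $s$ agree. This is the ring which defines $B\#G$.

Choose a smoothing $\mathcal B$ of $B$. After a finite base change it has a section through $z$, with ideal sheaf $\cI$. As $\mathcal B$ is Gorenstein, $\sExt^1(\cI,\cO_{\mathcal B})=0$, so the dual $\cI^\vee$ restricts to $\cO_{\widehat B}$ on $B$. Thus $\bP(\cI^\vee)$ has special fibre $B\#G$ and the same generic fibre as $\mathcal B$. The flat limit of the generic fibre is a closed subscheme of $B\#G$ with Euler characteristic zero. By Lemma \ref{LemSub} it is all of $B\#G$. So $B\#G$ is smoothable, and by repeating the argument so is $B\#G\#G$.

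Finally, glue $\widehat B$ to the projective plane conic $v(v-\tau y)=0$ at $v=y=0$. Pass to the subring defined by the chosen linear form on $\widehat\m$ and a non-zero multiple of $\partial/\partial v$. This gives a flat family over the $\tau$-line, with fibre $B\#G\#G$ for $\tau\neq0$ and $B\#\Rib$ for $\tau=0$.
\end{proof}

\section{Auto-equivalences and the singularity category}\label{SecSing}

\noindent In this section we prove Theorem \ref{IntroC}. We need three facts about a Gorenstein local ring $R$, the first two from \cite{Buc} and the third from \cite{Eis}.
\begin{enumerate}
\item[(F1)] $\Dsg(R)$ is equivalent to the stable category of maximal Cohen--Macaulay modules.
\item[(F2)] For $M,N\in\Db(R)$, the map $\Hom(M,N[i])\to\Hom_{\Dsg(R)}(M,N[i])$ is bijective for $i\gg0$.
\item[(F3)] If $R$ is a hypersurface, then $M\cong M[2]$ for all $M\in\Dsg(R)$.
\end{enumerate}

\begin{definition}
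A point $p$ of a Gorenstein curve $C$ is \textbf{primitive} if the completion of $\cO_{C,p}$ is $\Bbbk[[x,y]]/(x^m)$ for some $m\geq2$. It is \textbf{aperiodic} if every $N\in\Dsg(\cO_{C,p})$ with $N\cong N[2]$ is zero. The curve is \textbf{anchored} if each point is primitive or aperiodic and each irreducible component contains an aperiodic point.
\end{definition}

\subsection{Aperiodic points}
Our criterion rests on a count of Betti numbers of the kind used by Gasharov and Peeva \cite{GP}.

\begin{lem}\label{LemAperiodic}
Let $p$ be a point of a Gorenstein curve $C$, and let $(S,\n)$ be the quotient of $\cO_{C,p}$ by a non-zero-divisor in the maximal ideal. Suppose that $\dim_\Bbbk S\geq5$ and that $\n$ contains a two-dimensional subspace $U$ with $U\cap\n^2=0$ and $U\n^2=0$. Then $p$ is aperiodic.
\end{lem}
\begin{proof}
A bounded complex over $\cO_{C,p}$ is perfect if its derived reduction to $S$ is perfect. By (F1) it suffices to exclude an $S$-module $M\neq0$ without free summands which is isomorphic to its second syzygy. Let $M'$ be its first syzygy. The projective covers give exact sequences
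\[
0\to M'\to S^b\to M\to0,\qquad 0\to M\to S^b\to M'\to0,
\]
where the two ranks agree by comparison of lengths. Since $S$ is self-injective and $M,M'$ have no free summands, the left hand maps are injective envelopes. So $\dim\soc M=\dim\soc M'=b$.

From $M\subseteq\n S^b$ we get $UM\subseteq\soc M$. Hence the kernel $K\subseteq M'$ of $U^b\to M$ has dimension at least $2b-b=b$. Moreover, $K\cap\n M'\subseteq U^b\cap\n^2S^b=0$. As $M'$ has $b$ generators, $K$ generates $M'$. Therefore $\n^2M'=0$ and $\dim M'\leq b+\dim\soc M'=2b$. By symmetry $\dim M\leq2b$. This gives $\dim S\leq4$, a contradiction.
\end{proof}

\begin{cor}\label{CorJunction}
If $N\geq3$ and each $B_i$ is non-reduced at $z_i$, then the junction of $B_1\#\cdots\#B_N$ is aperiodic.
\end{cor}
\begin{proof}
Let $(R,\m)$ be the local ring of the junction. The rings $R_i$ and $\widehat R_i$ have the same reduction, so $\m_i\not\subseteq\widehat\m_i^2$. By prime avoidance there is a non-zero-divisor $a_i\in\m_i\setminus\widehat\m_i^2$ of $R_i$. Then $a=\sum_ia_i$ is a non-zero-divisor of $R$, and
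\[
\dim R/aR=\sum_i\dim R_i/a_iR_i\geq2N\geq6.
\]
We have $\m^2\subseteq\bigoplus_i\widehat\m_i^2$. This implies $a_i\m^2\subseteq a\,\widehat\m_i^2\subseteq aR$. Since $N\geq3$, it also implies that $a_1$ and $a_2$ are linearly independent modulo $\m^2+aR$. Apply Lemma \ref{LemAperiodic} to their span in $R/aR$.
\end{proof}

\subsection{Primitive points}
Let $R=\Bbbk[[x,y]]/(x^m)$ with $m\geq2$. By (F1), $\Dsg(R)$ is a Krull--Schmidt category. For $M\in\Dsg(R)$ put
\[
d(M)=\dim\Hom_{\Dsg(R)}(M,M)+\dim\Hom_{\Dsg(R)}(M,M[1]).
\]
Since $\dim\Ext^i_R(\Bbbk,\Bbbk)=2$ for $i\geq1$, we have $d(\Bbbk)=4$. This property characterizes the residue field.

\begin{lem}\label{LemPrimitive}
Let $M\in\Dsg(R)$ be non-zero, and assume that it vanishes at the minimal prime of $R$. Then $d(M)\geq4$, with equality only if $M$ is a shift of $\Bbbk$. The endomorphism ring of $\Bbbk$ in $\Dsg(R)$ is local.
\end{lem}
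\begin{proof}
Represent $M$ by a non-free maximal Cohen--Macaulay module which is free at the minimal prime. Put $S=R/yR=\Bbbk[x]/(x^m)$ and $\overline M=M/yM$. Then $\overline M$ is not free over $S$. Its dimension is the rank of $M$ over $\Bbbk[[y]]$, which is divisible by $m$. So $\overline M$ has at least two non-free indecomposable summands. The stable morphisms from $S/x^a$ to $S/x^b$ form a space of dimension $\min(a,b,m-a,m-b)$. Hence the stable endomorphism ring $\underline{\End}_S(\overline M)$ has dimension at least $4$. Equality forces exactly two non-free summands, each isomorphic to $S/x$ or $S/x^{m-1}$.

Write $E^i=\Hom_{\Dsg(R)}(M,M[i])$. A complete resolution of $M$ reduces modulo $y$ to one of $\overline M$. This yields an exact sequence
\[
E^0\xrightarrow{\ y\ }E^0\longrightarrow\underline{\End}_S(\overline M)\longrightarrow E^1\xrightarrow{\ y\ }E^1,
\]
and so $d(M)\geq4$. In particular $\Bbbk$ is indecomposable in $\Dsg(R)$, which proves the last assertion.

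If $d(M)=4$, then $y$ acts as zero on $E^0$. Hence the cone $\overline M$ of $y$ is isomorphic to $M\oplus M[1]$ in $\Dsg(R)$. As $S$ is perfect over $R$, the first paragraph shows that $\overline M$ is also a sum of two shifts of $\Bbbk$. By the Krull--Schmidt property, $M$ is a shift of $\Bbbk$.
\end{proof}

\begin{thm}\label{ThmLocal}
Let $C$ be an anchored curve, let $p\in C$ be primitive and let $\Phi\in\Aut(\Db(C))$. Then there are a primitive point $p'$, an integer $j$ and a morphism $\Bbbk(p')[j]\to\Phi(\Bbbk(p))$ whose cone is perfect.
\end{thm}
\begin{proof}
Morphisms out of a skyscraper sheaf can be computed over the completed local ring, and perfectness at a point can be tested there. So (F2) and (F3) provide morphisms $\Bbbk(p)\to\Bbbk(p)[i]$ with perfect cone for all large even $i$. It follows that $P=\Phi(\Bbbk(p))$ satisfies $P\cong P[2]$ in $\Dsg(C)$. Thus $P$ is perfect at all aperiodic points.

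The set $\Sigma$ where $P$ is not perfect is closed and non-empty. Since $C$ is anchored, $\Sigma$ is finite and consists of primitive points. For $i\gg0$ the sheaves $\sExt^i(P,P)$ are supported on $\Sigma$. If $P_x$ denotes the completed stalk at $x$, then (F2) and (F3) give, for $i\gg0$,
\[
\sum_{x\in\Sigma}d(P_x)=\dim\Hom(P,P[i])+\dim\Hom(P,P[i+1])=4.
\]
By Lemma \ref{LemPrimitive}, $\Sigma$ is a single point $p'$, and $P_{p'}$ is a shift of the residue field in the singularity category. Using (F2) and (F3) again, we represent such an isomorphism by a morphism $\Bbbk(p')\to P[i]$ with $i\gg0$. Its cone is perfect at $p'$ by construction, and elsewhere because $P$ is.
\end{proof}

\section{An irreducible limit of nodal cubics}\label{SecIrr}

\noindent This section proves Theorem \ref{IntroB}. Fix $e\geq2$ and put
\[
s=2e+1,\qquad m=s+2,\qquad \ell=2s-1=4e+1.
\]
Consider the graded ring
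\[
\Lambda=\Bbbk[x_0,x_1,x_2,x_3]/(x_0x_3-x_2^2+x_1^s),\qquad\deg(x_0,x_1,x_2,x_3)=(1,2,s,\ell).
\]
Let $Y=\Proj\Lambda$ and $\Gamma=\Proj\Lambda/(x_0^m)$. The ring $\Lambda$ is Gorenstein with canonical module $\Lambda(-m)$. By graded local duality \cite{GW}, $\omega_Y=\cO(-m)$ and
\begin{equation}\label{EqCoh}
H^0(\cO(j))=\Lambda_j,\qquad H^1(\cO(j))=0,\qquad H^2(\cO(j))=(\Lambda_{-m-j})^*.
\end{equation}
The surface $Y$ is covered by three charts.
\begin{itemize}
\item The chart $x_0\neq0$ is an affine plane.
\item On the chart $x_1x_2\neq0$, the element $w=x_2/x_1^e$ is a unit of degree one. The functions $x=x_0/w$ and $y=x_3w/x_1^s$ identify the chart with $\{1+xy\neq0\}\subseteq\mathbb A^2$, and $\Gamma$ with $\{x^m=0\}$.
\item On the chart $x_3\neq0$ we set $x_3=1$, so that $x_0=x_2^2-x_1^s$. The sections of $\cO(j)$ form the span $Q_j\subseteq\Bbbk[x_1,x_2]$ of the monomials of degree congruent to $j$ modulo $\ell$.
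\end{itemize}
The first two charts cover everything except the origin $o$ of the third. Thus $Y$ is normal, the sheaves $\cO(j)$ are reflexive and invertible away from $o$, and $\sHom(\cO(i),\cO(j))=\cO(j-i)$.

\begin{lem}\label{LemGamma}
The curve $\Gamma$ is an irreducible, anchored Calabi--Yau curve of multiplicity $m$. It is a flat limit of nodal cubics.
\end{lem}
\begin{proof}
The rings $\Lambda/(x_0^m-\tau x_1x_2)$ form a flat family of two-dimensional Gorenstein rings, each isomorphic to its graded canonical module. So they define a flat family of Calabi--Yau curves. For $\tau\neq0$ the fibre is the union of the point $o$ and a copy of $\mathbb G_m$ in the first chart. It is therefore integral with two branches at $o$, hence a nodal cubic.

By the second chart, $\Gamma$ is irreducible of multiplicity $m$, and all its points other than $o$ are primitive. It remains to show that $o$ is aperiodic.

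A monomial $x_1^ix_2^l$ lies in $Q_0$ if and only if $\ell$ divides $4i+l$. Put
\[
f=x_1^ex_2,\qquad a=x_1^\ell,\qquad b_i=x_1^ix_2^{\ell-4i}\quad(0\leq i<e).
\]
The monomials $a^t$ and $b_ib_0^t$ with $t\geq0$ form a basis of $Q_0/fQ_0$. In this ring $ab_i=0$, while $b_ib_j$ equals $b_{i+j}b_0$ if $i+j<e$ and vanishes otherwise.

The ideal of $\Gamma$ is $(x_2^2-x_1^s)^mQ_{-m}$. The module $Q_{-m}$ is generated by the quotients of $b_1,\dots,b_{e-1},f$ by $x_1x_2$. We have $2m=\ell+5$ and $sm+e-1=\ell(e+2)$. So modulo $f$, the corresponding generators of the ideal become $b_{i-1}b_0$ for $1\leq i<e$, and $b_{e-1}b_0-a^{e+2}$. Hence
\[
\cO_{\Gamma,o}/(f)\cong\Bbbk[a,b_0,\dots,b_{e-1}]\big/\big(ab_i,\ b_ib_j-\delta_{i+j,e-1}\,a^{e+2}\big).
\]
This ring has dimension $2e+3\geq7$ over $\Bbbk$, and the square of its maximal ideal is $(a^2)$. Lemma \ref{LemAperiodic} applies to the span of $b_0$ and $b_1$.
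\end{proof}

\noindent The bundle below is of the type which Hacking \cite{Hac} associates with smoothings of Wahl singularities. We construct it directly.

\begin{lem}\label{LemRankTwo}
There is a simple vector bundle of rank two on $\Gamma$.
\end{lem}
\begin{proof}
Let $I=(x_2,x_1^{s+e})\subseteq\Bbbk[x_1,x_2]$. Both generators lie in $Q_s$. The quotient by $I$ has the basis $x_1^i$ with $0\leq i<s+e$, and these monomials have distinct degrees modulo $\ell$. The degrees $0$ and $1$ occur, for $i=0$ and $i=s$, but the degree $s$ does not. So $Q_s\subseteq I$, and the Koszul complex of $I$ gives an exact sequence
\[
0\to Q_{-s}\to Q_0^2\to Q_s\to0.
\]
As $Q_s=Q_{1-s}$, it defines a section of the sheaf $\sExt^1(\cO(1-s),\cO(-s))$, which is supported at $o$. Since $H^2(\cO(-1))=0$, this section comes from an extension
\begin{equation}\label{EqW}
0\to\cO(-s)\to W\to\cO(1-s)\to0
\end{equation}
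on $Y$. The sheaf $W$ is locally free of rank two.

Applying $\sHom(-,\cO(j-s))$ gives an exact sequence
\[
0\to\cO(j-1)\to W^\vee\otimes\cO(j-s)\xrightarrow{\ \rho_j\ }\cO(j),
\]
and the cokernel of $\rho_j$ is $Q_j/(I\cap Q_j)$, placed at $o$. For $j=0,1$ this cokernel has length one and is generated by the image of $x_0^j$. By \eqref{EqCoh}, the section $x_0^j$ spans $H^\bullet(\cO(j))$. So the images of $\rho_0$ and $\rho_1$ have no cohomology, and
\[
H^\bullet(W^\vee\otimes\cO(-s))=H^\bullet(\cO(-1))=0,\qquad H^\bullet(W^\vee\otimes\cO(1-s))=H^\bullet(\cO)=\Bbbk.
\]
Now \eqref{EqW} gives $H^\bullet(W^\vee\otimes W)=\Bbbk$. By Serre duality, $W^\vee\otimes W\otimes\omega_Y$ has cohomology only in degree two. The ideal sheaf of $\Gamma$ is isomorphic to $\omega_Y$, so $\End(W|_\Gamma)=\Bbbk$.
\end{proof}

\begin{thm}\label{ThmIrreducible}
For $\Phi\in\Aut(\Db(\Gamma))$ and $E\in\Perf(\Gamma)$ we have $\rk\Phi(E)\equiv\pm\rk E\pmod m$. In particular, the spherical objects $\cO_\Gamma$ and $W|_\Gamma$ lie in different orbits.
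\end{thm}
\begin{proof}
The sheaf $\cO_\Gamma$ has a filtration whose factors are sheaves on $\Gamma_{\mathrm{red}}$, of total rank $m$ and total Euler characteristic zero. By Riemann--Roch, $\chi(F)=m\deg(F|_{\Gamma_{\mathrm{red}}})$ for all $F\in\Perf(\Gamma)$. So the Euler form of any two perfect complexes is divisible by $m$. With $p$, $p'$ and $j$ as in Theorem \ref{ThmLocal}, we obtain
\[
\rk E=\chi\big(\Phi(E),\Phi(\Bbbk(p))\big)\equiv\chi\big(\Phi(E),\Bbbk(p')[j]\big)=(-1)^j\rk\Phi(E)\pmod m.\qedhere
\]
\end{proof}

\section{Torus actions and a lower bound for the rank}\label{SecTorus}

\noindent We now replace divisibility by $m$ with an equivariant condition. Let $T=\mathbb G_m$. For a finite-dimensional representation $U=\bigoplus_wU_w$ of $T$, put
\[
\sdim U=\sum_w(-1)^w\dim U_w.
\]
If $T$ acts on a curve $C$, let $G^T(C)$ be the Grothendieck group of equivariant coherent sheaves. It is a $\mathbb Z[q^{\pm1}]$-module, where $q$ raises weights by one.

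\begin{definition}
An action of $T$ on $C$ is \textbf{balanced} if it is trivial on $H^1(\cO_C)$ and $[\cO_C]\in(1+q)\,G^T(C)$.
\end{definition}

\noindent For example, let $T$ scale the coordinate of $\bP^1$ with weight one, and linearize $\cO(-[0]-[\infty])$ as an ideal sheaf. Its first cohomology is the cokernel of the evaluation map $H^0(\cO)\to\Bbbk^2$, which is a trivial representation. Moreover,
\[
[\cO]+[\cO(-[0]-[\infty])]=[\cO(-[0])]+[\cO(-[\infty])]=(1+q)\,[\cO(-[\infty])].
\]
So the induced action on the ribbon $\Rib$ is balanced.

\begin{lem}\label{LemBalancedSum}
Let $B_1,\dots,B_N$ be Calabi--Yau curves with balanced actions and non-reduced fixed points $z_i$. Then $C=B_1\#\cdots\#B_N$ has a balanced action for which the morphisms $f_i$ are equivariant.
\end{lem}
\begin{proof}
By \eqref{EqHat}, the forms $\lambda_i$ are invariant. So $T$ acts on $C$, and it acts trivially on $H^1(\cO_C)=H^1(\cO_{B_1})$. The curves $\widehat B_i$ and $B_i$ have the same reduced scheme, so $G^T(\widehat B_i)=G^T(B_i)$ by d\'evissage. Under this identification,
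\[
[\widehat\cI_i]=[\cO_{\widehat B_i}]-[\Bbbk(z_i)]=[\cO_{B_i}].
\]
In the same way $[\cO_C]=[\cO_{\widehat C}]-[\Bbbk(z)]=\sum_i[\widehat\cI_i]$, and this class is divisible by $1+q$.
\end{proof}

\noindent In the next proposition, $\Phi$ is not assumed to be compatible with the action.

\begin{prp}\label{PropBound}
Let $C$ be an anchored curve with a balanced action, let $p$ be a primitive fixed point and let $V$ be an equivariant vector bundle. For every $\Phi\in\Aut(\Db(C))$ there is a point $p'$ with
\[
\dim\Hom^\bullet(\Phi(V),\Bbbk(p'))\geq|\sdim(V|_p)|.
\]
\end{prp}
\begin{proof}
Take $p'$ from Theorem \ref{ThmLocal}. After composing $\Phi$ with a shift, the object $P=\Phi^{-1}(\Bbbk(p'))$ admits a morphism $\alpha_0\colon P\to\Bbbk(p)$ with perfect cone. We have to prove
\begin{equation}\label{EqGoal}
\dim\Hom^\bullet(V,P)\geq|\sdim(V|_p)|.
\end{equation}

\emph{Step 1: $g^*P\cong P$ for all $g\in T$.} Choose a finite morphism $h\colon C\to\bP^1$ and put $L=h^*\cO(1)$. Suppose that $N\in\Db(C)$ satisfies $\Hom^\bullet(L^{-i},N)=\Bbbk$ for $i=0,1,2$. The complex $h_*N$ is a sum of shifted line bundles and shifted torsion sheaves. A line bundle $\cO(a)$ could only occur for $a=-2$, and it would then contribute in different degrees for $i=0$ and $i=2$. Hence $h_*N$ is a sheaf of length one, and $N$ is the skyscraper sheaf of a point.

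The objects $\Phi^{-1}(L^{-i})$ are perfect, and $\Hom^\bullet(\Phi^{-1}(L^{-i}),g^*P)=\Bbbk$ for $g=1$. By semicontinuity this holds for $i=0,1,2$ and all $g$ in a non-empty open subset of $T$. For such $g$ we get $\Phi(g^*P)\cong\Bbbk(p'')$ for some point $p''$. In $\Dsg(C)$ we have $g^*P\cong g^*\Bbbk(p)\cong\Bbbk(p)\cong P$, and therefore $\Bbbk(p'')\cong\Bbbk(p')$. Since $p'$ is singular, $p''=p'$. So the subgroup $\{g\mid g^*P\cong P\}$ contains a non-empty open set, and it must be all of $T$.\smallskip

\emph{Step 2: an invariant morphism.} For $g\in T$ and an isomorphism $\psi\colon g^*P\to P$, consider the operator $\sigma(\alpha)=g^*(\alpha)\circ\psi^{-1}$ on the finite-dimensional space $\Hom(P,\Bbbk(p))$. Here we identify $g^*\Bbbk(p)$ with $\Bbbk(p)$ canonically. We arrange that $\sigma$ is diagonalizable and that $g$ has order two or infinite order.

If $\operatorname{char}\Bbbk\neq2$, take $g=-1$. Then $\sigma^2$ is a non-zero scalar, because $\End(P)=\Bbbk$.

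If $\operatorname{char}\Bbbk=2$, we first extend scalars to an algebraic closure of a rational function field $\Bbbk(\tau)$. This does not affect \eqref{EqGoal}, and $\Phi$ is no longer needed. Over a dense open subset of $T$, the spaces $\Hom(g^*P,P)$ are the fibres of a line bundle. By Step 1 a local generator is a family of isomorphisms, so $\tau^*P\cong P$. A sufficiently high $2$-power of the corresponding operator is diagonalizable. We take for $g$ the same power of $\tau$, with the iterated isomorphism $\psi$.

In both cases, write $\alpha_0$ as a sum of eigenvectors of $\sigma$. In the singularity category of the completed local ring at $p$, the morphism $\alpha_0$ is invertible and the residue field has a local endomorphism ring (Lemma \ref{LemPrimitive}). So one of the eigenvectors, say $\alpha$, is invertible there. As $P$ is perfect away from $p$, the cone $F$ of $\alpha$ is perfect. After rescaling $\psi$ we have $\sigma(\alpha)=\alpha$. Then $\psi$ extends to an isomorphism from the pull-back under $g$ of the triangle
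\begin{equation}\label{EqTriangle}
P\xrightarrow{\ \alpha\ }\Bbbk(p)\longrightarrow F\longrightarrow P[1]
\end{equation}
to the triangle itself. In particular we obtain an isomorphism $g^*F\to F$.\smallskip

\emph{Step 3: Lefschetz numbers.} The circle group $S^1\subseteq\mathbb C^\times$ is divisible, so there is a homomorphism $\theta\colon\Bbbk^\times\to S^1$ with $\theta(g)=-1$. For a finite-dimensional graded vector space $H$ with an automorphism, put
\[
\Lef(H)=\sum_{i,\mu}(-1)^i\,\theta(\mu)\dim H^i_\mu,
\]
where $H^i_\mu\subseteq H^i$ is the generalized eigenspace for the eigenvalue $\mu$. This number is additive in long exact sequences and satisfies $|\Lef(H)|\leq\dim H$. For the action of $g$ on a representation of $T$, it equals $\sdim$.

For an equivariant coherent sheaf $\mathcal G$, the isomorphism $g^*F\to F$ induces an automorphism of $H^\bullet(V^\vee\otimes F\otimes\mathcal G)$. This space is finite-dimensional because $F$ is perfect. Its Lefschetz number defines a homomorphism $G^T(C)\to\mathbb C$ which changes sign under multiplication by $q$. As the action is balanced, this homomorphism vanishes on $[\cO_C]$. In other words, $\Lef(\Hom^\bullet(V,F))=0$. Applying $\Hom^\bullet(V,-)$ to \eqref{EqTriangle}, we find
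\[
\Lef(\Hom^\bullet(V,P))=\Lef(\Hom^\bullet(V,\Bbbk(p)))=\sdim(V|_p).
\]
This implies \eqref{EqGoal}.
\end{proof}

\section{Simple vector bundles on a thickened chain}\label{SecChain}

\noindent We construct a Calabi--Yau curve with a balanced action on which the numbers $\sdim(V|_p)$ are unbounded for simple bundles $V$.

\subsection{The curve}
Let $X=X_-\cup X_0\cup X_+$ be a chain of three projective lines with nodes $z_\pm\in X_0\cap X_\pm$. Let $t_\pm$ be a coordinate on $X_\pm$ which vanishes at $z_\pm$, and let $x_\pm$ be its pole. We let $T$ act trivially on $X_0$ and with weight one on $t_-$ and $t_+$.

Let $U$ be the three-dimensional representation with weights $0,1,1$, so that $\sdim U=\sdim U^*=-1$. Consider the local algebra
\[
A=\Bbbk\oplus U\oplus U^*\oplus\Bbbk\epsilon,
\]
where $\epsilon$ has weight zero and the only non-zero products in the maximal ideal are $u\xi=\xi u=\xi(u)\epsilon$ for $u\in U$ and $\xi\in U^*$. Define an equivariant subalgebra of $A\otimes\cO_X$ by
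\[
\mathcal A=\cO_X\oplus U\otimes\cO_X(-x_-)\oplus U^*\otimes\cO_X(-x_+)\oplus\epsilon\,\cO_X(-x_--x_+),
\]
and put $D=\Spec_X\mathcal A$.

\begin{lem}\label{LemD}
The curve $D$ is a smoothable Calabi--Yau curve, and the action of $T$ on it is balanced. All points of $D$ other than $z_\pm$ are aperiodic.
\end{lem}
\begin{proof}
We have $\cO_X(-x_--x_+)\cong\omega_X$. Multiplication followed by projection to this summand is a perfect pairing on $\mathcal A$, so $\omega_D\cong\cO_D$. The sheaves $\cO_X(-x_\pm)$ have no cohomology. Hence $H^0(\cO_D)=\Bbbk$, and $H^1(\cO_D)$ is a trivial representation as in the case of the ribbon. Modulo $1+q$, the class $[\cO_D]$ equals
\[
[\cO_X]-[\cO_X(-x_-)]-[\cO_X(-x_+)]+[\cO_X(-x_--x_+)],
\]
which vanishes by the Koszul complex of the two disjoint points. So the action is balanced.

At a smooth point of $X$, the quotient of $\mathcal A$ by a local parameter is isomorphic to $A$. Lemma \ref{LemAperiodic} applies to any plane in $U$.

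To prove smoothability, deform $(X,x_-,x_+)$ to a projective line with two marked points. The formula for $\mathcal A$ then deforms $D$ to $\Proj A[u,v]$, where $u$, $v$ and $U\oplus U^*$ have degree one. Let $A'$ be the quotient of the homogeneous coordinate ring of an elliptic normal curve of degree $8$ by a regular sequence of two linear forms. It is a graded Gorenstein algebra with Hilbert function $(1,6,1)$. Passing to the associated graded ring with respect to the regular sequence exhibits $\Proj A'[u,v]$ as a flat limit of the elliptic curve.

Both $A$ and $A'$ are determined by non-degenerate symmetric bilinear forms on $\Bbbk^6$. If $\operatorname{char}\Bbbk\neq2$, all such forms are isomorphic. In characteristic two there are two classes, and the alternating one, which defines $A$, is a limit of the other. In either case $\Proj A[u,v]$ is smoothable, and hence so is $D$.
\end{proof}

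\subsection{A Hecke transformation}
The following operation is an elementary version of the half twist along $X_0$, compare \cite{Ara}.

Let $D_-$, $D_0=X_0\times\Spec A$ and $D_+$ be the preimages of the components of $X$ in $D$. The scheme $Z_\pm=D_0\cap D_\pm=\Spec A$ is the Cartier divisor $\{t_\pm=0\}$ on $D_\pm$. A vector bundle on $D$ is the same as a triple of vector bundles on $D_-$, $D_0$ and $D_+$ with identifications over $Z_\pm$.

Let $\mathcal V$ be the category of vector bundles on $D$ whose restriction to $X_0$ is a sum of copies of $\cO$ and $\cO(1)$. Let $\mathcal W$ be the category of tuples $(M_-,M_+,K,N)$, where $M_\pm$ is a vector bundle on $D_\pm$ and $K,N$ are free $A$-modules, together with two exact sequences
\begin{equation}\label{EqFlag}
0\to K\to M_\pm|_{Z_\pm}\to N\to0.
\end{equation}
Morphisms in $\mathcal W$ are quadruples of maps compatible with these sequences.

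\begin{lem}\label{LemVW}
The categories $\mathcal V$ and $\mathcal W$ are equivalent, and equivariant bundles correspond to equivariant tuples.
\end{lem}
\begin{proof}
Let $M\in\mathcal V$. As $M|_{X_0}$ has no self-extensions, $M|_{D_0}$ is its trivial deformation over $A$. Hence there is a canonical exact sequence
\[
0\to K\otimes_\Bbbk\cO_{X_0}(1)\to M|_{D_0}\to N\otimes_\Bbbk\cO_{X_0}\to0
\]
with $K=H^0(M|_{D_0}(-1))$ and $N$ free over $A$, and it splits. Fix trivializations of $\cO_{X_0}(1)$ at $z_-$ and $z_+$. Restriction then defines a functor $\mathcal V\to\mathcal W$.

After a choice of splittings, a morphism $M|_{D_0}\to M'|_{D_0}$ consists of maps $K\to K'$ and $N\to N'$ and an element of $\Hom_A(N,K')\otimes H^0(\cO_{X_0}(1))$. Evaluation at $z_-$ and $z_+$ identifies $H^0(\cO_{X_0}(1))$ with $\Bbbk^2$. So such a morphism is the same as a pair of morphisms of the sequences \eqref{EqFlag} which agree on $K$ and on $N$. This shows that the functor is fully faithful.

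Given a tuple, split the sequences \eqref{EqFlag} and glue $M_\pm$ to $K\otimes\cO_{X_0}(1)\oplus N\otimes\cO_{X_0}$. This gives a preimage. For an equivariant tuple the splittings can be chosen equivariantly, and then the preimage is equivariant.
\end{proof}

\noindent For an object of $\mathcal W$, let $M'_\pm$ be the kernel of $M_\pm\to N$. Near $Z_\pm$ we can write $M_\pm=\widetilde K\oplus\widetilde N$ with free summands which lift $K$ and $N$, and then $M'_\pm=\widetilde K\oplus t_\pm\widetilde N$. So $M'_\pm$ is a vector bundle, and there are natural exact sequences
\[
0\to N\xrightarrow{\ t_\pm\ }M'_\pm|_{Z_\pm}\to K\to0.
\]
We obtain a functor $\He(M_-,M_+,K,N)=(M'_-,M'_+,N,K)$. Its square replaces $M_\pm$ by $M_\pm(-Z_\pm)$ and is therefore an equivalence. Thus $\He$ is an auto-equivalence of $\mathcal W\simeq\mathcal V$. It preserves rank and simplicity.

Since $t_-$ and $t_+$ both have weight one, $\He$ sends equivariant bundles to equivariant bundles, provided that we raise the weights of $N$ by one. Write $\overline K=K\otimes_A\Bbbk=H^0(M|_{X_0}(-1))$ and $\overline N=N\otimes_A\Bbbk$. Then
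\begin{equation}\label{EqHecke}
\sdim(\He(M)|_{z_+})=\sdim\overline K-\sdim\overline N=2\sdim\overline K-\sdim(M|_{z_+}).
\end{equation}

\begin{prp}\label{PropBundles}
For every $n\geq1$ there is a simple equivariant vector bundle $E_n$ of rank $8n-1$ on $D$ with $\sdim(E_n|_{z_+})=2n+1$.
\end{prp}
\begin{proof}
Let $L$ be the pull-back of $\cO_{X_0}(n)$, with its trivial linearization, along the invariant morphism $D\to X\to X_0$. It is globally generated and non-trivial. Since $H^0(\cO_D)=\Bbbk$, this implies $H^0(L^{-1})=0$. Hence $H^1(L)=0$ and $h^0(L)=\chi(L)=8n$. Define an equivariant vector bundle $M$ of rank $8n-1$ by the dual of the evaluation sequence,
\begin{equation}\label{EqSyz}
0\to L^{-1}\to H^0(L)^*\otimes\cO_D\to M\to0.
\end{equation}

We check that $M$ is simple. By construction $H^0(M^\vee)=0$, so $H^1(M)=0$ and $h^0(M)=\chi(M)=8n$. Therefore $H^0(M)=H^0(L)^*$, and every endomorphism of $M$ extends to an endomorphism of \eqref{EqSyz}. After subtracting a scalar, it vanishes on $L^{-1}$. Its middle component then factors through a map $M\to H^0(L)^*\otimes\cO_D$, which is zero because $H^0(M^\vee)=0$.

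The restriction map $H^0(L)\to H^0(\cO_{X_0}(n))$ is surjective. Hence $M|_{X_0}\cong\cO(1)^n\oplus\cO^{7n-1}$ and $M\in\mathcal V$. Restricting \eqref{EqSyz} to $X_0$ gives $\overline K\cong H^1(\cO_{X_0}(-n-1))$, a trivial representation of dimension $n$. As the action is balanced and $H^1(L)=0$, we have $\sdim H^0(L)=0$. So $\sdim(M|_{z_+})=-1$ by \eqref{EqSyz}. By \eqref{EqHecke}, the bundle $E_n=\He(M)$ has the required properties.
\end{proof}

\section{The proof of Theorem \ref{IntroA}}\label{SecProof}

\noindent The curve $D$ has no primitive points, and its nodes are not covered by Lemma \ref{LemD}. Attaching ribbons resolves both problems. Let $C$ be obtained from $D$ by forming the connected sum with two ribbons at $z_-$, and then with two further ribbons at $z_+$. Let $f\colon C\to D$ be the contraction of the four ribbons, and put $V_n=f^*E_n$.

\begin{thm}\label{ThmInfinite}
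The curve $C$ is a smoothable Calabi--Yau curve, and $V_n$ is a simple vector bundle of rank $8n-1$. Every vector bundle in the orbit of $V_n$ under $\Aut(\Db(C))$ has rank at least $2n+1$. In particular, the spherical objects $\cO_C,V_1,V_4,V_{16},V_{64},\dots$ lie in pairwise different orbits.
\end{thm}
\begin{proof}
The first assertion follows from Lemma \ref{LemD} and Propositions \ref{PropSum}, \ref{PropSmooth} and \ref{PropBundles}.

The two junctions are aperiodic by Corollary \ref{CorJunction}. The other points of the chain are aperiodic by Lemma \ref{LemD}, and the other points of the ribbons are primitive. Every component contains a junction, so $C$ is anchored. By Lemma \ref{LemBalancedSum}, it carries a balanced action for which $f$ is equivariant.

Let $p$ be the point $\infty$ of a ribbon attached at $z_+$. It is a primitive fixed point with $f(p)=z_+$, so $\sdim(V_n|_p)=2n+1$. If $\Phi$ is an auto-equivalence such that $\Phi(V_n)$ is a vector bundle, then Proposition \ref{PropBound} provides a point $p'$ with
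\[
\rk\Phi(V_n)=\dim\Hom^\bullet(\Phi(V_n),\Bbbk(p'))\geq2n+1.
\]
So the orbit of $V_n$ does not contain $\cO_C$. If $n\geq4l$, then $2n+1>8l-1$, and it does not contain $V_l$ either.
\end{proof}

\end{document}
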